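\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\kb}{\overline{k}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{A sharp bound on representations of the Nori fundamental group, and the failure of finiteness in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Let $X$ be a pointed curve of genus $g\geq 2$ over a $p$-adic field with residue field $\F_q$ and ramification index $e$, and let $\delta$ be the total thickness of the nodes of its stable model. We prove that $X$ carries at most $C(g,n)(qe(e+\delta))^{ng}$ essentially finite bundles of rank $n$, and that this is sharp up to the constant. We also extend Yi's finiteness theorem to singular proper schemes, to higher local fields, and to linearly reductive monodromy in any characteristic. Without a condition on the monodromy, the theorem fails in rank $2$ in every characteristic $p>0$. There is a curve over a global function field with monodromy groups of unbounded order, and a curve over a local field with infinitely many stable bundles with \'etale monodromy.
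\end{abstract}
\noindent \textbf{Mathematics Subject Classification (MSC 2020):} 14F35, 14H60, 14G17, 14G20, 14L15.

\section{Introduction}
Let $X$ be a proper, geometrically connected and geometrically reduced scheme over a field $k$, and let $x\in X(k)$. Nori's fundamental group scheme $\pi_1^N(X,x)$ \cite{nori} classifies the pointed torsors over $X$ under finite group schemes. Its representations correspond to the essentially finite bundles on $X$. We write $r_n(X)$ for the number of isomorphism classes of representations $\pi_1^N(X,x)\to\GL_n$. For a curve, $r_1(X)$ is the number of rational torsion points of the Jacobian.

Gasbarri \cite{gasbarri} asks whether $r_n(X)$ is finite for a curve over a number field. He proves this for the representations of the prime-to-$p$ quotient, when there is a place of good reduction above $p$. Yi answers the question in Theorem 1.1 \cite{yi}: $r_n(X)$ is finite for every smooth projective variety over a sub-$p$-adic field. Over finitely generated fields of characteristic $p$, Yi treats the prime-to-$p$ quotient. Two problems remain. How large is $r_n(X)$? And what happens in characteristic $p$ when the order of the monodromy group is divisible by $p$?

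In this article we address both. For a curve $X$ of genus $g\geq2$ over a $p$-adic field $k$, let $\delta(X)$ be the sum of the thicknesses of the nodes of its stable model over $\kb$, measured with the normalized valuation of $k$. Thus $\delta(X)=0$ means potentially good reduction. We put
\[B(X)=q\,e\,(e+\delta(X)),\]
where $q$ is the order of the residue field and $e$ is the absolute ramification index of $k$.

\begin{thm}[Theorem \ref{bound} and Proposition \ref{sharp}]\label{intro_1}
For $g\geq2$ and $n\geq1$ there is a constant $C(g,n)$ such that, for every prime $p$, every $p$-adic field $k$ and every pointed curve $X$ of genus $g$ over $k$,
\[r_n(X)\leq C(g,n)\,B(X)^{ng}.\]
Over every cyclotomic field $\Q_p(\mu_m)$ there are pointed curves of genus $g$, with $\delta(X)$ arbitrarily large, for which $r_n(X)\geq B(X)^{ng}/(n!\,(6g)^{ng})$.
\end{thm}

In particular, over a number field $r_n(X)$ is bounded in terms of $g$, $n$, the degree of the field and one prime of potentially good reduction (Corollary \ref{numberfield}). That prime may divide the orders of the monodromy groups.

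Finiteness itself holds much more widely. Call a field \emph{sub-local} if it embeds into a higher local field. Sub-$p$-adic fields are sub-local. So are $\Q_p((u))$, $\F_q((u))$ and all finitely generated fields.

\begin{thm}[Theorem \ref{finite}]\label{intro_2}
Let $(X,x)$ be a pointed proper, geometrically connected and geometrically reduced scheme over a sub-local field $k$. If $\mathrm{char}\,k=0$, then $r_n(X)$ is finite. If $\mathrm{char}\,k>0$ and $X$ is geometrically normal, then the representations $\pi_1^N(X,x)\to\GL_n$ with linearly reductive image form finitely many isomorphism classes.
\end{thm}

One would like to remove the condition on the image. The number $r_2(X)$ can be infinite for a simple reason: over an infinite field of characteristic $p$, the group $(\Z/p)^2$ has infinitely many representations of rank $2$. Pauly \cite{pauly} constructs, in characteristic $2$, a nonconstant family of stable bundles trivialized by the fourth iterate of Frobenius. In both examples the monodromy groups have bounded order. They leave room for two analogues of Yi's theorem: that the monodromy groups in a given rank have bounded order, and that only finitely many absolutely irreducible representations of a given rank have \'etale image. Both hold in rank $1$ by Theorem \ref{intro_2}. We show that both fail in rank $2$.

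\begin{thm}[Theorems \ref{global} and \ref{local}]\label{intro_3}
Let $p$ be any prime. Each of the following holds for a suitable power $q$ of $p$.
\begin{enumerate}
\item There is a pointed curve $(Y,y)$ over $\F_q(\varpi)$, defined over $\F_q$, with absolutely irreducible representations $\pi_1^N(Y,y)\to\GL_2$ whose images are infinitesimal and of unbounded order.
\item There is a pointed curve $(Y,y)$ over $\F_q((\varpi))$, with good reduction, with absolutely irreducible representations $\pi_1^N(Y,y)\to\GL_2$ whose images are \'etale and of unbounded order.
\end{enumerate}
\end{thm}

It follows that, among sub-local fields, boundedness of the monodromy holds exactly for the fields of characteristic $0$ and the finite fields (Corollary \ref{classification}). We do not know whether unbounded \'etale monodromy can occur over a finitely generated field. Luo and Xu \cite{luoxu} construct a curve over $\F_p$ whose \'etale fundamental group surjects onto $\mathrm{SL}_2(\F_{p^r})$ for all $r\geq4$. This is a different phenomenon, since the associated bundles are not defined over one finite field.

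The proofs go as follows. For Theorems \ref{intro_1} and \ref{intro_2} we use Yi's idea of passing, by Jordan's theorem, to one \'etale cover on which all the bundles split into line bundles. We count torsion points with the usual filtration of the N\'eron model, as Clark and Xarles \cite{clark} do. Theorem \ref{intro_1} needs two more ingredients. The cover may have bad reduction even if $X$ does not, and we bound its degeneration uniformly in $p$. Its genus is also far larger than $ng$, and we reach the exponent $ng$ by counting short orbits of the arithmetic fundamental group. For Theorem \ref{intro_3} we use parabolic bundles on $\PP^1$ in the sense of Mehta and Seshadri \cite{ms}. Each Frobenius pullback performs a Hecke modification prescribed by the next digit of the weights. We choose the digits so that these modifications carry out a given computation on the flags, in the spirit of the constructions of von Staudt and Mn\"ev \cite{mnev}.

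\subsection*{Notation and Convention}
\begin{enumerate}
\item Curves are smooth, projective and geometrically connected. Stability, polystability and semistability are understood over an algebraic closure $\kb$. We write $k^s$ for the separable closure.
\item A $p$-adic field is a finite extension of $\Q_p$. A higher local field of dimension $0$ is a finite field. One of dimension $d>0$ is a complete discretely valued field whose residue field is a higher local field of dimension $d-1$. This class is stable under finite extensions and under $k\mapsto k((u))$. Hence finitely generated extensions of sub-local fields are sub-local.
\item The degree of a $\kb$-point of a $k$-scheme is the degree of its residue field over $k$.
\item The monodromy group of an essentially finite bundle is the image of the corresponding representation. The order of a finite group scheme is the dimension of its coordinate ring.
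\item In characteristic $p$, we write $F$ for the absolute Frobenius.
\end{enumerate}

\section{The finiteness results}
A bundle is essentially finite if and only if it is associated to a torsor under a finite group scheme \cite{nori}. Such a torsor can be made pointed by twisting with its fiber over the base point, which replaces the group by an inner form. A finite group scheme is linearly reductive if and only if its identity component is of multiplicative type and the number of its geometric components is invertible in $k$. See Section 2 \cite{aov}. In characteristic $0$ this always holds.

Bundles on a proper $k$-scheme satisfy the Krull--Schmidt theorem \cite{atiyah}. Consequently, two bundles which become isomorphic over an extension of $k$ are isomorphic. Indeed, the isomorphisms form an open subset of the affine space of homomorphisms, so there is one over a finite extension. We push it forward and apply Krull--Schmidt.

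Let $A$ be an abelian variety over a complete discretely valued field $k$. Over a finite extension it has a semi-abelian model. Let
\[A(\kb)\supset A^0\supset A^1\]
be the group of integral points of this model and the kernel of reduction. These groups are functorial in $A$ and stable under Galois. Suppose that $A$ is semistable over $k$, of toric rank $\tau$. The geometric component group $\Phi$ of the N\'eron model is the cokernel of the monodromy pairing $u:\Z^\tau\to\Z^\tau$, and a finite extension multiplies $u$ by its ramification index. See Expos\'e IX \cite{sga7} and Chapter III \cite{fc}. It follows that:
\begin{equation}\label{component}
\text{the points of degree $\leq n$ map into a subgroup of $A(\kb)/A^0$ of order $\leq (n!)^\tau|\Phi|$.}
\end{equation}
Moreover, the inertia group of $k$ acts trivially on $A(\kb)/A^0$ and on $A^0/A^1$. For $a\in A^1$, let $v(a)$ be the least valuation of its coordinates in the formal group, with $v(k^\times)=\Z$. If $a$ has degree $\leq n$, then $v(a)\geq1/n$.

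\begin{lem}\label{torsion}
A semi-abelian variety $A$ over a higher local field $k$ has only finitely many torsion points of degree $\leq n$.
\end{lem}
\begin{proof}
It suffices to bound the orders of these points. We use induction on the dimension of $k$, the case of a finite field being clear. We may replace $k$ by a finite extension, and the assertion passes to extensions of groups. So we assume that $A$ is $\mathbb{G}_m$ or a semistable abelian variety. For $\mathbb{G}_m$, let $A^0$ be the group of units, which contains all torsion points, and let $A^1$ be the kernel of reduction.

By \eqref{component} and the induction hypothesis for the special fiber, multiplication by a fixed integer sends all our points into $A^1$. If the residue characteristic is $0$, then $A^1$ is torsion free. If it is $p$, the torsion of $A^1$ is $p$-primary, and for $a\in A^1$ of degree $\leq n$ we have
\[v(pa)\geq\min(v(p)+v(a),2v(a))\geq v(a)+1/n.\]
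As $v$ is bounded on the finitely many points of order $p$ in $A^1$, the order of $a$ is bounded.
\end{proof}

\begin{lem}\label{jordan}
There is a constant $J(n)$ with the following property. Over a separably closed field $k$, every finite linearly reductive subgroup scheme $\mathcal{G}\subset\GL_n$ has a diagonalizable normal subgroup scheme $\mathcal{H}$ such that $\mathcal{G}/\mathcal{H}$ is constant, of order at most $J(n)$ and invertible in $k$.
\end{lem}
\begin{proof}
The order of $G=\mathcal{G}(\kb)$ is invertible in $k$. In positive characteristic, its given representation therefore lifts to characteristic $0$ (Section 15.5 \cite{serre}). By Jordan's theorem \cite{jordan}, $G$ has an abelian normal subgroup of index bounded in terms of $n$. The group $G$ permutes the weight spaces of the identity component $\mathcal{G}^\circ_{\kb}$. Intersecting with the kernel of this action multiplies the index by at most $n!$, and gives an abelian normal subgroup $H$ which centralizes $\mathcal{G}^\circ_{\kb}$. Let $\mathcal{H}$ be the union of the components of $\mathcal{G}$ indexed by $H$. Then $\mathcal{H}_{\kb}=\mathcal{G}^\circ_{\kb}\times H$. So $\mathcal{H}$ is of multiplicative type, and it is diagonalizable since $k$ is separably closed.
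\end{proof}

\begin{thm}\label{finite}
Let $(X,x)$ be a pointed proper, geometrically connected and geometrically reduced scheme over a sub-local field $k$. If $\mathrm{char}\,k>0$, assume that $X$ is geometrically normal. Then the essentially finite bundles of rank $n$ with linearly reductive monodromy form finitely many isomorphism classes.
\end{thm}
\begin{proof}
Such a bundle $\E$ is associated to a torsor under a finite linearly reductive subgroup scheme of $\GL_n$. This property survives field extensions, so we may assume that $k$ is a higher local field.

The group $\pi_1^{et}(X_{k^s})$ is topologically finitely generated (Expos\'e X, Th\'eor\`eme 2.9 \cite{sga1}). Intersect its open normal subgroups whose index is at most $J(n)$ and invertible in $k$. We get a connected Galois \'etale cover $\pi:Y\to X_{k^s}$, of degree invertible in $k$. After a finite extension we may regard $Y$ as a pointed cover of $X$ over $k$. By Lemma \ref{jordan}, $\pi^*\E_{k^s}$ is a sum of $n$ torsion line bundles. The Galois group permutes their classes, so these are points of degree $\leq n$ of $\Pic_Y$.

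There are only finitely many such points. Indeed, $\Pic_Y^\tau$ is of finite type, and $\Pic_Y^0$ is proper if $Y$ is geometrically normal. See Expos\'e XIII \cite{sga6} and \cite{kleiman}. So a fixed multiple of each point lies in $\Pic_Y^0$. In characteristic $p$, the reduced scheme of $\Pic^0_Y$ is an abelian variety after a finite extension. In characteristic $0$, $\Pic_Y^0$ is an extension of a semi-abelian variety by a vector group, which is torsion free. In both cases Lemma \ref{torsion} bounds the orders of the points, and only finitely many points have a given order.

Thus there are finitely many possibilities for $\pi^*\E_{k^s}$. Since $\deg\pi$ is invertible, $\E_{k^s}$ is a direct summand of $\pi_*\pi^*\E_{k^s}$. We conclude by Krull--Schmidt.
\end{proof}

\begin{rmk}
Properness cannot be dropped, because $\pi_1^N(\mathbb{G}_m,1)$ surjects onto every $\mu_m$. Normality cannot be dropped in characteristic $p$, because every line bundle of degree $0$ on a cuspidal cubic is killed by $p$.
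\end{rmk}

We turn to the quantitative statement.

\begin{lem}\label{thickness}
For $g\geq2$ and $m\geq1$ there is a constant $c(g,m)$ such that, for every \'etale cover $Z\to X$ of degree $m$ between curves over a $p$-adic field, with $X$ of genus $g$, we have
$\delta(Z)\leq c(g,m)(e+\delta(X))$.
\end{lem}
\begin{proof}
Put $h=m(g-1)+1$. Let $\mathcal{H}$ be the stack over $\Q$ of geometrically connected \'etale covers of degree $m$ of smooth curves of genus $g$. It is proper over $\mathcal{M}_{g,\Q}$, as the fundamental group is invariant under specialization in characteristic $0$. Hence its image in $(\mathcal{M}_g\times\overline{\mathcal{M}}_h)_\Q$ is closed. This image does not meet the boundary of the second factor.

Let $\mathcal{W}$ be its reduced closure in $\overline{\mathcal{M}}_g\times\overline{\mathcal{M}}_h$ over $\Z$. Let $I_1,I_2\subset\Oc_{\mathcal{W}}$ be the ideals generated by the boundary divisors of the two factors. We have just seen that $V(I_2)\subset V(I_1)$ on $\mathcal{W}_\Q$. Since $\mathcal{W}$ is of finite type over $\Z$, there are positive integers $M,a$ with $MI_1^a\subset I_2$.

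The stable models of $X$ and $Z$ define a point of $\mathcal{W}$ over the integers of a finite extension of the ground field. A local equation of the boundary is the product of the smoothing parameters of the nodes \cite{dm}. So at this point $I_1$ and $I_2$ have valuations $\delta(X)$ and $\delta(Z)$. Therefore
\[\delta(Z)\leq v(M)+a\delta(X)\leq e\log_2M+a\delta(X).\qedhere\]
\end{proof}

\begin{lem}\label{count}
Let $Z$ be a curve of genus $h\geq2$ over a $p$-adic field $k$, with Jacobian $A$. Let $\Sigma$ be the set of torsion points of $A$ of degree $\leq n$ whose class modulo $A^1$ is fixed by $\Gal(\kb/k)$. Then $|\Sigma|\leq c'(h,n)B(Z)^h$, for a constant $c'(h,n)$.
\end{lem}
\begin{proof}
Implied constants depend only on $h$ and $n$. By Raynaud's criterion (Expos\'e IX, Proposition 4.7 \cite{sga7}, with level $3$ or $5$), $A$ is semistable over $k^{ur}(A[15])$. Let $k'$ be the subfield fixed by a lift of Frobenius. It is totally ramified of bounded degree over $k$, and $A$ is semistable over it. So $Z$ has stable reduction over $k'$ \cite{dm}. Let $\tau$ be the toric rank.

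The order of the component group over $k'$ is a sum over the spanning trees of the dual graph. Each term is the product of the thicknesses of the $\tau$ edges outside the tree. So this order is at most $([k':k]\delta(Z))^\tau$, which we read as $1$ if $\tau=0$. By \eqref{component}, the image of $\Sigma$ in $A(\kb)/A^0$ has $\ll(e+\delta(Z))^\tau$ elements.

If two points of $\Sigma$ agree modulo $A^0$, their difference reduces to an $\F_q$-point of a semi-abelian variety of dimension $h$. There are at most $(4q)^h$ such points.

If two points of $\Sigma$ agree modulo $A^1$, their difference $a$ is a torsion point of $A^1$ of degree $\leq n^2$. Normalize $v$ on $k'$, so that $v(p)\ll e$. In the series defining multiplication by $p$ on the formal group, the linear part is $p$ times the identity, and all terms of degree $<p$ are divisible by $p$. Hence a point of order $p$, and therefore every nonzero torsion point $b\in A^1$, satisfies $v(b)\leq v(p)/(p-1)$. It follows that $v(pb)\geq pv(b)$. So if $a$ has order $p^j>1$, then $p^{j-1}/n^2\leq v(p)/(p-1)$, and $p^j\leq2n^2v(p)$. The formal group has height at most $2h-\tau$. So there are $\ll e^{2h-\tau}$ possibilities for $a$.

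Altogether $|\Sigma|\ll(e+\delta(Z))^\tau q^he^{2h-\tau}\leq B(Z)^h$, as $\tau\leq h$.
\end{proof}

\begin{thm}\label{bound}
Let $(X,x)$ be a pointed curve of genus $g\geq2$ over a $p$-adic field $k$. Then $r_n(X)\leq C(g,n)B(X)^{ng}$.
\end{thm}
\begin{proof}
Implied constants and the word ``bounded'' refer to $g$ and $n$ only. Put $B=B(X)$. The group $\Pi=\pi_1^{et}(X_{\kb},x)$ has $2g$ topological generators. Let $\Pi_0$ be the intersection of its open normal subgroups of index $\leq J(n)$. It is characteristic, and $\Gamma=\Pi/\Pi_0$ has bounded order. Using $x$, the corresponding cover descends to a cover $\pi:Y\to X$ over $k$. Let $A$ be the Jacobian of $Y$. The group
\[G=\pi_1^{et}(X,x)/\Pi_0=\Gamma\rtimes\Gal(\kb/k)\]
acts on $Y_{\kb}$, and on $A(\kb)$ preserving $A^0$ and $A^1$. For $m\leq n$, let $T_m$ be the set of torsion points of $A(\kb)$ whose $G$-orbit has $m$ elements. We claim that
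\begin{equation}\label{orbits}
|T_m|\ll B^{mg}.
\end{equation}

Let $k'/k$ be the Galois extension cut out by the Galois actions on $\Gamma$ and on $A[15]$. It has bounded degree, and $A$ is semistable over it. The inertia subgroup $I$ of $\Gal(\kb/k')$ is normal in $G$. The quotient $G/I$ is an extension of $\widehat{\Z}$ by a group of bounded order, so it has a bounded number of open subgroups of index $\leq n$. For $a\in T_m$ with stabilizer $G_a$, call the pair $(G_a\cap\Gamma,\,G_aI)$ the type of $a$. The number of types is bounded, so it suffices to count the points of one type.

The group $I$ acts trivially on $A(\kb)/A^0$ and on $A^0/A^1$. Hence $i\mapsto ia-a$ is a homomorphism $I\to A^0/A^1$, and its image has at most $m$ elements. So the class of $n!\,a$ modulo $A^1$ is fixed by $I$, and therefore by $G_aI$.

Fix $a_0$ of the given type and put $\Gamma'=G_{a_0}\cap\Gamma$. The image of $G_{a_0}$ in $\Gal(\kb/k)$ is $\Gal(\kb/l)$ for a finite extension $l$, and
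\[[l:k]\,[\Gamma:\Gamma']=m.\]
The subgroup $G_{a_0}$ defines an \'etale cover $Z\to X_l$ with $Z_{\kb}=Y_{\kb}/\Gamma'$. Its genus $h$ is at most $[\Gamma:\Gamma']g$. By Lemma \ref{thickness}, the quantity $B(Z)$, computed over $l$, is $\ll B^{[l:k]}$.

Let $A_Z$ be the Jacobian of $Z$. The norm $\mathrm{Nm}:A(\kb)\to A_Z(\kb)$ is $G_{a_0}$-equivariant and sends $A^1$ into $A_Z^1$. Let $a\in T_m$ have the same type as $a_0$. Its $G_{a_0}$-orbit has at most $n$ elements, and $G_{a_0}\subset G_aI$. Hence $\mathrm{Nm}(n!\,a)$ belongs to the set $\Sigma$ of Lemma \ref{count} for $Z/l$. As $a$ is fixed by $\Gamma'$, the pullback of $\mathrm{Nm}(n!\,a)$ to $Y_{\kb}$ is $|\Gamma'|\,n!\,a$. So the map $a\mapsto\mathrm{Nm}(n!\,a)$ has bounded fibers on the points of this type. Their number is therefore $\ll B^{[l:k]h}\leq B^{mg}$, which proves \eqref{orbits}.

Now let $\E$ be essentially finite of rank $n$. By Lemma \ref{jordan}, $\pi^*\E_{\kb}$ is a sum of $n$ torsion line bundles. Their classes form a $G$-stable multiset, which is a union of orbits of sizes $m_1+\dots+m_r=n$. By \eqref{orbits} there are $\ll B^{ng}$ possibilities for $\pi^*\E_{\kb}$. Each of them leaves at most $2^{n|\Gamma|}$ possibilities for the direct summand $\E_{\kb}$ of $\pi_*\pi^*\E_{\kb}$, and $\E_{\kb}$ determines $\E$.
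\end{proof}

\begin{prop}\label{sharp}
Let $k=\Q_p(\mu_m)$ and $g\geq2$, and let $M\geq\max(e,2)$ be prime to $p$. There is a pointed curve $X$ of genus $g$ over $k$ with $\delta(X)=(3g-3)M$ and $r_n(X)\geq B(X)^{ng}/(n!\,(6g)^{ng})$ for all $n$.
\end{prop}
\begin{proof}
Glue copies of $(\PP^1;0,1,\infty)$ over $\F_q$ along a connected trivalent graph of genus $g$. Lift this stable curve to $\oo_k$ so that every node has equation $uu'=\varpi^M$, where $\varpi$ is a uniformizer \cite{dm}. The generic fiber $X$ has a rational point, given by $u=\varpi$, $u'=\varpi^{M-1}$. Its Jacobian $A$ has split toric reduction. So $A(k)$ is an extension of the component group, whose order is divisible by $M^g$, by $(\oo_k^\times)^g$.

The prime-to-$p$ part of the profinite group $A(k)$ is thus finite of order at least $((q-1)M)^g$, and its $p$-part contains $\mu_{p^\infty}(k)^g$. Since $k$ is cyclotomic, $|\mu_{p^\infty}(k)|\geq e$. Therefore
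\[r_1(X)\geq((q-1)eM)^g\geq(B(X)/6g)^g.\]
Direct sums of line bundles give $r_n(X)\geq r_1(X)^n/n!$.
\end{proof}

\begin{cor}\label{numberfield}
Let $X$ be a pointed curve of genus $g\geq2$ over a number field $k$ of degree $d$. If $X$ has potentially good reduction at a prime $\mathfrak{p}$ of norm $q$, then $r_n(X)\leq C(g,n)(d^2q)^{ng}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{bound} over $k_{\mathfrak{p}}$, where $e\leq d$ and $\delta=0$.
\end{proof}

\begin{rmk}
These bounds apply to a smooth projective variety of any dimension through a smooth complete intersection curve containing the base point. Indeed, by the Lefschetz theorem, restriction to the curve is injective on isomorphism classes. Removing the dependence on $\mathfrak{p}$ from Corollary \ref{numberfield} would, for $n=1$, prove the torsion conjecture for Jacobians.
\end{rmk}

\section{Characteristic $p>0$ counterexamples}
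In this section all fields have characteristic $p>0$. A bundle is called \'etale trivializable if it becomes trivial on a finite \'etale cover over $\kb$. The following lemma is well known.

\begin{lem}\label{frobenius}
Let $\E$ be a bundle of rank $n$ on a pointed curve over $k$, and let $h>0$.
\begin{enumerate}
\item If $F^{h*}\E\cong\E$, then $\E$ is associated to a $\GL_n(\F_{p^h})$-torsor. So it is essentially finite with \'etale monodromy.
\item If $F^{h*}\E$ is essentially finite, so is $\E$. If $F^{h*}\E$ is trivial, the monodromy of $\E$ is infinitesimal.
\item If $\E$ is essentially finite with monodromy of order $\leq p^h$, then $F^{h*}\E$ is \'etale trivializable.
\item Two \'etale trivializable bundles with isomorphic pullbacks under $F^h$ are isomorphic.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is the Lang torsor construction of Lange and Stuhler \cite{ls}. The bundle $F^{h*}\E$ is obtained by extending the structure group along the isogeny $\GL_n\to\GL_n$ which raises the entries to the power $p^h$. A reduction of $F^{h*}\E$ to a finite subgroup scheme gives a reduction of $\E$ to its inverse image. This proves the second assertion. The isogeny kills every infinitesimal subgroup scheme of order $\leq p^h$, which proves the third. Over $\kb$, pullback by $F$ twists a representation of the \'etale fundamental group by the Frobenius automorphism of $\kb$. This proves the fourth.
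\end{proof}

We fix some notation. Let $q$ be a large power of $p$, and let $k$ be $\F_q(\varpi)$ or $\F_q((\varpi))$. Let $\oo\subset k$ be the $\varpi$-adic valuation ring and $\mm$ its maximal ideal. Choose $t_0\in\F_q\setminus\{0,1\}$ and $\epsilon\in\{0,\varpi\}$, and put
\[t=t_0+\epsilon,\qquad S_0=\PP^1(\F_q)\setminus\{t_0\},\qquad S=S_0\cup\{t\}.\]
For $N$ prime to $p$, consider the cyclic cover $\pi:Y\to\PP^1$ given by
\begin{equation}\label{curve}
\eta^N=\prod_{s\in S\setminus\{\infty\}}(\xi-s).
\end{equation}
The right side has degree $q$ and its roots are distinct modulo $\mm$. So $Y$ is a curve with good reduction, and $\pi^*s=Ny_s$ with $y_s\in Y(k)$ for every $s\in S$.

A \emph{configuration} is a tuple $\ell=(\ell_s)_{s\in S}$ of points of $\PP^1(k)=\PP^1(\oo)$. We identify a finite $\ell_s$ with the line spanned by $(\ell_s,1)$ in $k^2$, and $\infty$ with the line spanned by $(1,0)$. Let $\alpha\in(\frac1N\Z_{\geq0})^S$, write $|\alpha|=\sum_s\alpha_s$, and assume that $N|\alpha|$ is even. Let $\mathcal{V}(\ell,\alpha)\subset\Oc_Y^2$ be the sheaf of sections whose image in $\Oc_Y\otimes(k^2/\ell_s)$ vanishes to order at least $N\alpha_s$ at $y_s$, for all $s$. The bundle
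\[\E(\ell,\alpha)=\mathcal{V}(\ell,\alpha)\otimes\Oc_Y(\tfrac12N|\alpha|\,y_\infty)\]
has rank $2$ and degree $0$. Its isomorphism class does not change when an element of $\mathrm{PGL}_2(k)$ is applied to all the $\ell_s$. Local bases show that
\begin{equation}\label{pull}
F^*\E(\ell,\alpha)\cong\E(\ell^p,p\alpha).
\end{equation}

We now describe how to remove an integral part from $\alpha$. Take $o\in S$, called the \emph{pivot}, and $\kappa\in\Z_{\geq0}^S$ with $\kappa_o=\sum_{s\neq o}\kappa_s$. Assume that
\begin{equation}\label{applicable}
\ell_s\not\equiv\ell_o\pmod{\mm}\quad\text{whenever $s\neq o$ and $\kappa_s>0$.}
\end{equation}
Choose coordinates over $\oo$ on the base line and on the fiber line such that $o=\infty$ and $\ell_o=\infty$. We still write $\xi$ for the base coordinate. Put $D=\prod_{s\neq o}(\xi-s)^{\kappa_s}$. Let $H$ be a polynomial of degree $\leq\kappa_o$ with $H\equiv\ell_s$ modulo $(\xi-s)^{\kappa_s}$ whenever $s\neq o$ and $\kappa_s>0$. Define
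\begin{equation}\label{move}
\ell'_s=\Big(\frac{\ell_s-H}{D}\Big)(s)\ \text{ if }\ell_s\neq\infty,\qquad\ell'_s=\infty\ \text{ if }\ell_s=\infty.
\end{equation}

\begin{lem}\label{hecke}
If $0\leq\alpha_s\leq1$ for all $s$, then $\E(\ell,\kappa+\alpha)\cong\E(\ell',\alpha)$.
\end{lem}
\begin{proof}
The sheaf $\mathcal{V}(\ell,\kappa)$ is the pullback of a subsheaf $\mathcal{W}\subset\Oc_{\PP^1}^2$ of degree $-2\kappa_o$. The vectors $(D,0)$ and $(H,1)$ are generically independent global sections of $\mathcal{W}(\kappa_o\cdot o)$. This bundle has degree $0$, so they form a basis. We have
\[(\ell_s,1)=\frac{\ell_s-H}{D}\,(D,0)+(H,1).\]
Hence, in this basis, the line subbundle $\mathcal{L}_s=\mathcal{W}\cap(\Oc\otimes\ell_s)$ of $\mathcal{W}$ has fiber $\ell'_s$ at $s$. This is also clear if $\ell_s=\infty$. Near $y_s$ we have
\[\mathcal{V}(\ell,\kappa+\alpha)=\pi^*\mathcal{L}_s+(\pi^*\mathcal{W})(-N\alpha_sy_s).\]
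As $\alpha_s\leq1$, the right side depends on $\mathcal{L}_s$ only through its fiber at $s$. So $\mathcal{V}(\ell,\kappa+\alpha)\cong\mathcal{V}(\ell',\alpha)\otimes\pi^*\Oc(-\kappa_o)$, and the lemma follows from $|\kappa|=2\kappa_o$.
\end{proof}

We use two cases of \eqref{move}, which we call \emph{moves}.
\begin{enumerate}
\item The \emph{rotation} $R_{o,a}$. Take $\kappa_o=\kappa_a=1$, the other $\kappa_s$ zero, and $H=\ell_a$. After adding $\ell_a$ to all entries we get
\[\ell'_a=\ell_a,\qquad\ell'_s=\ell_a+\frac{\ell_s-\ell_a}{s-a}\quad(s\neq o,a).\]
\item The \emph{copy} $C_{o,a,b}$, for distinct $o,a,b\in S_0$. Choose the base coordinate with $(o,a,b)=(\infty,0,1)$. Take $\kappa_a=(q-1)^2$, $\kappa_b=q-1$, $\kappa_o=q(q-1)$, the other $\kappa_s$ zero, and
\[H=\ell_a+(\ell_b-\ell_a)\xi^{q(q-1)}.\]
Then $H-\ell_a$ vanishes to order $>\kappa_a$ at $0$, and $H-\ell_b$ vanishes to order $\geq q>\kappa_b$ at $1$. After adding $\ell_b$ to all entries we get
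\[\ell'_a=\ell'_b=\ell_b,\qquad\ell'_s=\ell_b+\frac{\ell_s-H(s)}{D(s)}\quad(s\neq o,a,b).\]
For $s\in\F_q\setminus\{0,1\}$ we have $H(s)=\ell_b$ and $D(s)=1$, so that $\ell'_s=\ell_s$.
\end{enumerate}
These formulas commute with affine changes of the fiber coordinate. Once its base coordinate is fixed, a move is therefore a morphism of $\oo$-schemes from the open subset \eqref{applicable} of $(\PP^1_\oo)^S$ to $(\PP^1_\oo)^S$. In particular, it preserves congruences modulo any ideal, and whether a sequence of moves can be applied to $\ell$ depends only on $\ell$ modulo $\mm$.

A move is \emph{constant} if $\kappa_t=0$ and its base coordinate is defined over $\F_q$. Its effect on $(\ell_s)_{s\in S_0}$ is then defined over $\F_q$ and does not involve $\ell_t$. Modulo $\epsilon$, the point $t$ behaves like any other $\F_q$-point. Thus $C_{o,a,b}$ performs the assignment $\ell_a:=\ell_b$. By this we mean that it also fixes the other entries indexed by $S_0$, and fixes $\ell_t$ modulo $\epsilon$. In the same sense, the $(q-1)$-th power of a constant rotation does nothing. So for distinct $o,a,b,s\in S_0$ and $0\leq i<q-1$, the composite $R_{o,a}^{q-1-i}\circ C_{o,s,b}\circ R_{o,a}^{i}$ performs
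\begin{equation}\label{assign}
\ell_s:=\ell_a+\gamma^i(\ell_b-\ell_a),\qquad\gamma=\frac{s-a}{b-a},
\end{equation}
in coordinates with $o=\infty$ and $\ell_o=\infty$. It applies if none of $\ell_a,\ell_b,\ell_s$ is congruent to $\ell_o$.

A \emph{circuit} is a finite list of values. Each value is an input, a constant in $\F_q$, the sum or product of two earlier values, or the inverse of an earlier value.

\begin{lem}\label{circuit}
Let $\mathcal{D}$ be the set of configurations with $(\ell_\infty,\ell_0,\ell_1)=(\infty,0,1)$ and with a given reduction modulo $\mm$, which is finite on $S_0\setminus\{\infty\}$. Consider a circuit of length $\leq L$ whose inputs are among the $\ell_s$, $s\in S_0\setminus\{\infty\}$, and which inverts only units on $\mathcal{D}$. For at most $L$ points $s\in S_0\setminus\{0,\infty\}$, choose a value $u_s$ of the circuit. Put $u_s=0$ for the other $s\in S_0\setminus\{\infty\}$.

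If $q$ is large in terms of $L$, there are a power $\rho\geq1$ of $p$ and a sequence of constant moves, applicable on $\mathcal{D}$, which replaces each $\ell_s$ by $u_s^\rho$, fixes $\ell_\infty$, and fixes $\ell_t$ modulo $\epsilon$.
\end{lem}
\begin{proof}
We store intermediate values at points of $S_0$ other than $0,1,\infty$, the inputs and the outputs. The number of points needed is bounded in terms of $L$. All stored values will lie in $\oo$, so we can copy them freely, using the pivot $\infty$. Every constant below is chosen to avoid a few residues, and these are the same throughout $\mathcal{D}$.

\emph{Linear operations.} Take three storage points $a,b,s$ for which $(s-a)/(b-a)$ generates $\F_q^\times$. They are obtained by translating any triple with this property. By \eqref{assign} with $o=\infty$, we can form $(1-c)u+cu'$ from stored values $u,u'$, for any $c\in\F_q$. As $0$ and $1$ are available, we obtain constants, scalar multiples and then sums.

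\emph{Inverses.} Use \eqref{assign} with $o=0$ and $i=1$. The fiber coordinate is now $1/\ell$, and $\gamma\in\F_q\setminus\{0,1\}$. Given a unit $u$, choose $\lambda\in\F_q^\times$ such that $u'=(\lambda u-\gamma)/(1-\gamma)$ is a unit. Starting from $\ell_a=\ell_s=1$ and $\ell_b=u'$, we get
\[\ell_s:=\Big(1-\gamma+\frac{\gamma}{u'}\Big)^{-1}=\frac{1}{1-\gamma}\Big(1-\frac{\gamma}{\lambda u}\Big).\]
Linear operations then give $1/u$.

\emph{Products.} If $u$, $u'$ and $1-uu'$ are units, we can form $u^2u'$ by Hua's identity
\[u^2u'=u-\big(u^{-1}+(u'^{-1}-u)^{-1}\big)^{-1}.\]
Writing $u^2u'=u^2(u'+c)-u^2c$ for a suitable constant $c$, we can form $u^2u'$ for any unit $u$ and any $u'\in\oo$. Now let $u\in\oo$ be arbitrary, and choose $c\in\F_q^\times$ with $u\pm c$ units. If $p$ is odd, we obtain the product from $4cuu'=(u+c)^2u'-(u-c)^2u'$. So we can evaluate the circuit, and we take $\rho=1$. If $p=2$, we obtain $u^2u'=(u+c)^2u'+c^2u'$, hence squares, hence $(uu')^2$. Squaring respects sums, products and inverses. By induction on the length, we can therefore form the $\rho$-th powers of all values of the circuit, for some power $\rho$ of $2$.

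Finally we copy the results to the outputs, and we copy $\ell_0=0$ to the remaining points of $S_0\setminus\{0,\infty\}$.
\end{proof}

The next proposition realizes a given rational map by Frobenius pullback. The extra parameter $w$ records the line at the point $t$, which we cannot prescribe exactly when $\epsilon\neq0$.

\begin{prop}\label{realize}
Let $f_0,\dots,f_d\in\F_p[Z_1,\dots,Z_d,T]$, and let $q$ be large enough. There are an integer $N$ prime to $p$, an integer $h>0$, powers $Q>1$ and $Q'$ of $p$, and bundles $\E_{z,w}$ of rank $2$ and degree $0$ on the curve \eqref{curve}, indexed by $(z,w)\in\mm^d\times\mm$, with the following properties.
\begin{enumerate}
\item Put $\Psi(z)=\big(f_i(z^Q,\epsilon^{Q'})/f_0(z^Q,\epsilon^{Q'})\big)_{1\leq i\leq d}$. If the denominator is nonzero and $\Psi(z)\in\mm^d$, then
\[F^{h*}\E_{z,w}\cong\E_{\Psi(z),\psi_z(w)}\]
for a map $\psi_z:\mm\to\mm$ with $|\psi_z(w)-\psi_z(w')|\leq|w-w'|^p$.
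\item If $\epsilon=0$, then $\psi_z(0)=0$, the curve is defined over $\F_p$, and $\E_{0,0}$ is defined over $\F_q$.
\item Each isomorphism class contains $\E_{z,w}$ for only finitely many $(z,w)$.
\item If $\E_{z,w}$ is semistable, then it is polystable.
\end{enumerate}
\end{prop}
\begin{proof}
Choose distinct points $b,c,s_1,\dots,s_d\in S_0\setminus\{0,1,\infty\}$. Let $\ell(z,w)$ be the configuration with
\[\ell_\infty=\infty,\qquad\ell_t=1/w,\qquad\ell_1=\ell_b=\ell_c=1,\qquad\ell_{s_i}=z_i,\]
and with all other entries $0$. Its reduction does not depend on $(z,w)$.

\emph{The moves.} The first move is $R_{t,0}$, with base coordinate $\xi/(\xi-t)$. In the fiber coordinate $\ell/(1-w\ell)$ it multiplies the entry at $s\neq0,t$ by $1-t/s$. So it fixes $\ell_0$, $\ell_\infty$ and $\ell_t$. We follow it by multiplying all entries by the unit $\nu=(1-tw)/(1-t)$. The result is
\[\tilde\ell_0=0,\qquad\tilde\ell_\infty=\infty,\qquad\tilde\ell_t=\nu/w,\qquad\tilde\ell_s=\nu\,\frac{(s-t)\ell_s}{s-tw\ell_s}\quad(s\neq0,t,\infty).\]
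In particular $\tilde\ell_1=1$, and $\tilde\ell$ lies in a fixed set $\mathcal{D}$ as in Lemma \ref{circuit}.

A circuit can recover $z$ and $\epsilon$ from $\tilde\ell$. Indeed, $s\mapsto\nu(s-t)/(s-tw)$ is the unique element of $\mathrm{PGL}_2(\oo)$ sending $(1,b,c)$ to $(\tilde\ell_1,\tilde\ell_b,\tilde\ell_c)$. The cross-ratio formula gives it a matrix $(m_{ij})\in\GL_2(\oo)$ whose entries are universal polynomials in these six values. Then
\[\nu=\frac{m_{11}}{m_{21}},\qquad t=-\frac{m_{12}}{m_{11}},\qquad tw=-\frac{m_{22}}{m_{21}},\qquad z_i=\frac{s_i\tilde\ell_{s_i}}{\nu(s_i-t)+tw\tilde\ell_{s_i}},\]
and $\epsilon=t-t_0$. All the denominators are units. So the $f_i(z,\epsilon)$ are values of a circuit whose length does not depend on $q$.

After the first move we apply the constant moves $R_{0,1}^{q-1}$ and $R_{\infty,s}^{q-1}$, for all $s\in S_0\setminus\{\infty\}$. They do nothing in the above sense, and serve only to adjust the weights. We then apply the moves of Lemma \ref{circuit} which write $f_0(z,\epsilon)^\rho$ at $1,b,c$ and $f_i(z,\epsilon)^\rho$ at $s_i$.

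\emph{The weights.} Let $\kappa^{(1)},\dots,\kappa^{(r)}$ be the vectors $\kappa$ of all these moves, in order, and extend this sequence periodically. Choose a power $P$ of $q$ with $|\kappa^{(i)}|<P-1$ for all $i$. Put
\[N=P^r-1,\qquad p^h=P^r,\qquad\alpha^{(i)}=\sum_{j\geq1}\kappa^{(i+j)}P^{-j}.\]
Then $N\alpha^{(i)}$ is integral, $N|\alpha^{(i)}|$ is even, and $\alpha^{(r)}=\alpha^{(0)}$. Every $s\in S$ occurs in some move, so $0<\alpha^{(i)}_s<1$. We also have $P\alpha^{(i-1)}=\kappa^{(i)}+\alpha^{(i)}$. Write $\alpha=\alpha^{(0)}$ and define
\[\E_{z,w}=\E(\ell(z,w),\alpha).\]

\emph{Properties 1 and 2.} By \eqref{pull} and Lemma \ref{hecke}, we have $F^{h*}\E_{z,w}\cong\E(\ell'',\alpha)$. Here $\ell''$ is obtained from $\ell(z,w)$ by raising all entries to the power $P$ and applying the next move, $r$ times in succession. Raising to the power $P$ does not change reductions, so all the moves apply. The first move is applied to $\ell(z^P,w^P)$. The later ones are constant, so on the entries indexed by $S_0$ they commute with raising to the power $P$. Hence the outputs are
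\[f_i(z^P,\epsilon)^{\rho P^{r-1}}=f_i(z^Q,\epsilon^{Q'}),\qquad Q'=\rho P^{r-1},\quad Q=PQ'.\]
The entry $\ell''_t$ is $1/w''$ with $w''\in\mm$. Every step preserves congruences, so for fixed $z$ the class of $w''$ modulo any ideal depends only on that of $w^P$. Dividing all entries by $f_0(z^Q,\epsilon^{Q'})$ gives $\ell(\Psi(z),\psi_z(w))$, where $\psi_z(w)=f_0(z^Q,\epsilon^{Q'})w''$. This proves the first property. If $\epsilon=0$ and $w=0$, the entry at $t$ ends as $\infty$. For $\epsilon=0$ the curve is $\eta^N=\xi^q-\xi$. The second property follows.

\emph{Property 3.} We work over $\kb$. The bundles $\E(\ell,\alpha)$ are naturally $\mu_N$-equivariant. An equivariant bundle with underlying bundle $\E$ is a direct summand of the equivariant bundle $\bigoplus_{\zeta\in\mu_N}\zeta^*\E$, because $p\nmid N$. By Krull--Schmidt, $\E$ has finitely many equivariant structures up to isomorphism. So it suffices to recover $(z,w)$ from the equivariant bundle. Since $0<\alpha_s<1$, the invariant direct image of $\mathcal{V}(\ell,\alpha)(\sum_sN\alpha_sy_s)$ is $\Oc_{\PP^1}^2$. That of $\mathcal{V}(\ell,\alpha)$ is the subsheaf of sections whose value at each $s$ lies in $\ell_s$. This recovers $\ell$ up to $\mathrm{PGL}_2(\kb)$. The condition $(\ell_\infty,\ell_0,\ell_1)=(\infty,0,1)$ removes the ambiguity.

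\emph{Property 4.} Suppose that $\E_{z,w}$ is semistable but not polystable. Over $\kb$, its socle is a $\mu_N$-invariant line subbundle $\mathcal{M}$ of degree $0$. Generically, $\mathcal{M}$ is the pullback of a line subbundle $\mathcal{L}\subset\Oc^2_{\PP^1}$. Put $\sigma_s=1$ if the fiber of $\mathcal{L}$ at $s$ is $\ell_s$, and $\sigma_s=-1$ otherwise. Then
\[0=\frac2N\deg\mathcal{M}=2\deg\mathcal{L}+\sum_s\sigma_s\alpha_s=2\deg\mathcal{L}+\sum_{j\geq1}c_jP^{-j},\qquad c_j=\sum_s\sigma_s\kappa_s^{(j)}.\]
The $c_j$ are integers with $|c_j|\leq P-2$. So a first nonzero term on the right would exceed the sum of the later ones in absolute value. Hence all $c_j$ vanish. For the rotations $R_{0,1}$, $R_{\infty,0}$ and $R_{\infty,1}$, this says that $\sigma_0,\sigma_1,\sigma_\infty$ are pairwise opposite, which is impossible.
\end{proof}

\begin{lem}\label{split}
On a pointed curve over a sub-local field, only finitely many essentially finite bundles of rank $2$ are polystable but not stable, up to isomorphism.
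\end{lem}
\begin{proof}
The endomorphism algebra of such a bundle is a form of $k\times k$ or of $M_2(k)$. So the bundle splits over an extension of degree $\leq2$. The summands are essentially finite line bundles, hence torsion. Apply Lemma \ref{torsion} to the Jacobian over a higher local field containing $k$.
\end{proof}

Essentially finite bundles are semistable, and the stable ones correspond to absolutely irreducible representations. So Theorem \ref{intro_3} follows from the next two theorems.

\begin{thm}\label{global}
For every prime $p$ there is a pointed curve $Y'$ over a finite field $\F_{q'}$ of characteristic $p$ such that $Y'_{\F_{q'}(\varpi)}$ carries stable essentially finite bundles of rank $2$ with infinitesimal monodromy of unbounded order.
\end{thm}
\begin{proof}
Apply Proposition \ref{realize} with $k=\F_q(\varpi)$, $\epsilon=0$, $f_0=1$ and
\[(f_1,f_2,f_3)=(Z_2-Z_3)\cdot(Z_1^2,\ Z_2Z_3,\ Z_1Z_3).\]
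This map sends $\lambda(u,u^j,1)$ to $\lambda^3u(u^j-1)\cdot(u,u^{j-1},1)$. For $m\geq1$ put $z_m=\varpi(\varpi,\varpi^m,1)$ and $\E_m=\E_{z_m,0}$. By induction,
\[\Psi^i(z_m)=\lambda_{i,m}\big(\varpi^{Q^i},\varpi^{(m-i)Q^i},1\big)\quad(0\leq i\leq m),\qquad\Psi^{m+1}(z_m)=0,\]
with $0\neq\lambda_{i,m}\in\mm$. Since $\Psi(0)=0$, we have
\[F^{h*}\E_{0,0}\cong\E_{0,0},\qquad F^{h(m+1)*}\E_m\cong\E_{0,0}.\]
By Lemma \ref{frobenius}, $\E_{0,0}$ is \'etale trivializable and $\E_m$ is essentially finite. So $\E_m$ is polystable. We claim that
\begin{equation}\label{unbounded}
\text{for each $i$, only finitely many $m$ make $F^{hi*}\E_m$ \'etale trivializable.}
\end{equation}
Indeed, for such $m$, the last part of Lemma \ref{frobenius} gives $\E_{\Psi^i(z_m),0}\cong\E_{0,0}$. The points $\Psi^i(z_m)$ with $m\geq i$ are pairwise distinct, so the claim follows from the third property in Proposition \ref{realize}.

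Let $Y'\to Y$ be a geometric component of the torsor over $\F_q$ which trivializes $\E_{0,0}$. It is a Galois \'etale cover, and it is defined and pointed over some $\F_{q'}$. Let $\E'_m$ be the pullback of $\E_m$ to $Y'_{\F_{q'}(\varpi)}$. A Frobenius pullback of $\E'_m$ is trivial, so its monodromy is infinitesimal. The order of the monodromy tends to infinity with $m$, by \eqref{unbounded} and the third part of Lemma \ref{frobenius}. Pullback along a Galois \'etale cover preserves polystability, because the socle descends. By Lemma \ref{split}, $\E'_m$ is stable for large $m$.
\end{proof}

\begin{thm}\label{local}
For every prime $p$ there are a power $q$ of $p$ and a pointed curve $Y$ over $\F_q((\varpi))$, with good reduction, which carries infinitely many pairwise non-isomorphic stable essentially finite bundles of rank $2$ with \'etale monodromy. The orders of their monodromy groups are unbounded.
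\end{thm}
\begin{proof}
We construct a map with infinitely many periodic points. In the valuations of its coordinates, one counter goes down while another goes up. When the first runs out, the second takes its place.

Write $u\boxplus u'=uu'/(u+u')$. If $u$ and $u'$ have different valuations, then, up to a factor in $1+\mm$, the sum $u+u'$ is the one of smaller valuation and $u\boxplus u'$ is the one of larger valuation. Put $W=Z_1/Z_2^2$, and consider the four rational functions
\begin{equation}\label{machine}
W\boxplus Z_3,\qquad(W^2+Z_2)\boxplus Z_4,\qquad(W+Z_3Z_4^2)\boxplus T,\qquad(W+Z_4)\boxplus T.
\end{equation}
Write them as $f_i/f_0$, with $f_0$ the least common denominator. Then $f_0$ does not vanish at any point where the expressions \eqref{machine} are defined. Apply Proposition \ref{realize} with $k=\F_q((\varpi))$ and $\epsilon=\varpi$. Put $\theta=\varpi^{Q'}$ and normalize $v$ by $v(\theta)=1$.

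Fix $m\geq1$. For $0\leq i<m$, let $U_i\subset\mm^4$ be the set of $z$ with $z_j\in\theta^{a_j}(1+\mm)$ for all $j$, where
\[(a_1,a_2,a_3,a_4)=\big((2m-2i-1)Q^{m+i},\ Q^{m+i},\ (2i+1)Q^i,\ Q^i\big).\]
For $z\in U_i$ we evaluate \eqref{machine} at $Z=z^Q$ and $T=\theta$. Then $v(W)=(2m-2i-3)Q^{m+i+1}$. If $i\leq m-2$, the inequality $Q^m>2m-1$ gives
\[v(W^2)>v(W)\geq v(Z_2)>v(Z_3Z_4^2)>v(Z_3)\geq v(Z_4)>v(T).\]
So $\Psi(z)$ equals $(W,Z_2,Z_3Z_4^2,Z_4)$ up to factors in $1+\mm$, and it lies in $U_{i+1}$. If $i=m-1$, then $v(W)<0$. So $\Psi(z)$ equals $(Z_3,Z_4,T,T)$ up to such factors, and it lies in $U_0$.

In both cases, the two terms of every sum in \eqref{machine} have different valuations. Hence multiplying the coordinates of $z$ by elements of $1+\mm^j$ multiplies those of $\Psi(z)$ by elements of $1+\mm^{Qj}$. Therefore $\Psi^m$ is a contraction of the complete space $U_0\cong(1+\mm)^4$, and it has a fixed point $z^{(m)}$. The composite of the maps $\psi_z$ along the orbit of $z^{(m)}$ is a contraction of $\mm$, so it has a fixed point $w^{(m)}$. The bundle $\E_m=\E_{z^{(m)},w^{(m)}}$ satisfies
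\[F^{hm*}\E_m\cong\E_m.\]
By Lemma \ref{frobenius} it is essentially finite with \'etale monodromy. So it is polystable.

The points $z^{(m)}$ are distinct, since $v(z^{(m)}_2)=Q^m$. By the third property in Proposition \ref{realize}, the $\E_m$ form infinitely many isomorphism classes. By Lemma \ref{split}, all but finitely many of these are stable. Finally, $\pi_1^{et}(Y_{\kb})$ has finitely many quotients of a given order, and each has finitely many irreducible representations over $\kb$. So the orders of the monodromy groups are unbounded.
\end{proof}

\begin{cor}\label{classification}
For a sub-local field $k$ of any characteristic, the following assertions are equivalent:
\begin{enumerate}
\item $k$ is finite or has characteristic $0$.
\item $r_n(X)$ is finite for every pointed curve $X$ over $k$ and every $n$.
\item For every pointed curve $X$ over $k$ and every $n$, the essentially finite bundles of rank $n$ on $X$ have monodromy of bounded order.
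\end{enumerate}
\end{cor}
\begin{proof}
$1\implies2$: in characteristic $0$ this is Theorem \ref{finite}. Over a finite field it follows from the boundedness of semistable bundles of rank $n$ and degree $0$.

$2\implies3$ is clear.

$3\implies1$: suppose that $k$ is infinite of characteristic $p$. It has finitely many roots of unity by Lemma \ref{torsion}, so it contains a rational function field $\F_p(\varpi)$. Take the curve $Y$ over $\F_p$ and the bundles $\E_m$ from the proof of Theorem \ref{global}. Let $\mathcal{F}_m$ be the direct image of $\E_m$ under $Y_{\F_q(\varpi)}\to Y_{\F_p(\varpi)}$. Its rank does not depend on $m$. Direct image along a finite \'etale map commutes with $F^*$, so $(\mathcal{F}_m)_k$ is essentially finite by Lemma \ref{frobenius}. If these bundles had monodromy of bounded order, then for some $i$ all the $F^{hi*}\mathcal{F}_m$ would be \'etale trivializable. This property does not depend on the algebraically closed ground field, and it passes to the geometric direct summand $F^{hi*}\E_m$. This contradicts \eqref{unbounded}.
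\end{proof}

\begin{rmk}
Theorem 2.4 \cite{yi} says that, in characteristic $0$, the finiteness of all the numbers $r_n$ is equivalent to the finiteness of torsion of bounded degree on abelian varieties. By Lemma \ref{torsion} and Theorem \ref{local}, this criterion fails in characteristic $p$, even if we count only stable bundles with \'etale monodromy.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{aov}
Dan Abramovich, Martin Olsson, and Angelo Vistoli.
\newblock Tame stacks in positive characteristic.
\newblock {\em Annales de l'Institut Fourier}, 58(4):1057--1091, 2008.

\bibitem{atiyah}
Michael Atiyah.
\newblock On the Krull--Schmidt theorem with application to sheaves.
\newblock {\em Bulletin de la Soci\'et\'e Math\'ematique de France}, 84:307--317, 1956.

\bibitem{sga6}
Pierre Berthelot, Alexander Grothendieck, and Luc Illusie.
\newblock {\em Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch (SGA 6)}.
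\newblock Lecture Notes in Mathematics 225. Springer, 1971.

\bibitem{clark}
Pete L. Clark and Xavier Xarles.
\newblock Local bounds for torsion points on abelian varieties.
\newblock {\em Canadian Journal of Mathematics}, 60(3):532--555, 2008.

\bibitem{dm}
Pierre Deligne and David Mumford.
\newblock The irreducibility of the space of curves of given genus.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 36:75--109, 1969.

\bibitem{fc}
Gerd Faltings and Ching-Li Chai.
\newblock {\em Degeneration of abelian varieties}.
\newblock Springer, 1990.

\bibitem{gasbarri}
Carlo Gasbarri.
\newblock Heights of vector bundles and the fundamental group scheme of a curve.
\newblock {\em Duke Mathematical Journal}, 117(2):287--311, 2003.

\bibitem{sga1}
Alexander Grothendieck.
\newblock {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}.
\newblock Lecture Notes in Mathematics 224. Springer, 1971.

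\bibitem{sga7}
Alexander Grothendieck.
\newblock {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}.
\newblock Lecture Notes in Mathematics 288. Springer, 1972.

\bibitem{jordan}
Camille Jordan.
\newblock M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a int\'egrale alg\'ebrique.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 84:89--215, 1878.

\bibitem{kleiman}
Steven L. Kleiman.
\newblock The Picard scheme.
\newblock In {\em Fundamental algebraic geometry}, Mathematical Surveys and Monographs 123. American Mathematical Society, 2005.

\bibitem{ls}
Herbert Lange and Ulrich Stuhler.
\newblock Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe.
\newblock {\em Mathematische Zeitschrift}, 156:73--83, 1977.

\bibitem{luoxu}
Yufan Luo and Yiqi Xu.
\newblock On the bounded-conductor finiteness conjecture in equal characteristic.
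\newblock {\em arXiv preprint arXiv:2609.11456}, 2026.

\bibitem{ms}
Vikram B. Mehta and Conjeevaram S. Seshadri.
\newblock Moduli of vector bundles on curves with parabolic structures.
\newblock {\em Mathematische Annalen}, 248:205--239, 1980.

\bibitem{mnev}
Nikolai E. Mn\"ev.
\newblock The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
\newblock In {\em Topology and geometry, Rohlin Seminar}, Lecture Notes in Mathematics 1346. Springer, 1988.

\bibitem{nori}
Madhav V. Nori.
\newblock The fundamental group-scheme.
\newblock {\em Proceedings Mathematical Sciences}, 91(2):73--122, 1982.

\bibitem{pauly}
Christian Pauly.
\newblock A smooth counterexample to Nori's conjecture on the fundamental group scheme.
\newblock {\em Proceedings of the American Mathematical Society}, 135(9):2707--2711, 2007.

\bibitem{serre}
Jean-Pierre Serre.
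\newblock {\em Linear representations of finite groups}.
\newblock Springer, 1977.

\bibitem{yi}
Xiaodong Yi.
\newblock A finiteness result on representations of the profinite \'etale Nori fundamental group.
\newblock {\em arXiv preprint arXiv:2601.13917}, 2026.

\end{thebibliography}
\end{document}
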